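\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mb}{\mathfrak b}
\newcommand{\mk}{\mathfrak k}
\newcommand{\ml}{\mathfrak l}
\newcommand{\mr}{\mathfrak r}
\newcommand{\mt}{\mathfrak t}
\newcommand{\mU}{\mathfrak u}
\newcommand{\Sg}{\mathfrak H}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\HH}{\mathbf H}
\newcommand{\B}{\mathbf B}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

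\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Ps}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Rm}{Remark}
\newtheorem{Ex}{Example}
\numberwithin{equation}{section}

\title{Homogeneous locally conformally K\"ahler manifolds\\ of unimodular Lie groups and their compact quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alekseevsky, Hasegawa and Kamishima proved a structure theorem for homogeneous Vaisman manifolds of unimodular Lie groups. We remove the Vaisman hypothesis. The simply connected non-Vaisman spaces form two families: punctured tangent bundles of complex balls, and bundles of flat spaces over homogeneous bounded domains. We also determine which of them have compact quotients. This produces locally conformally K\"ahler solvmanifolds that are neither Vaisman, nor Inoue surfaces, nor Oeljeklaus--Toma manifolds.
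\end{abstract}

\section*{Introduction}

A Hermitian manifold $(M,J,\Omega)$ of complex dimension $n\ge2$, with fundamental form $\Omega$, is \emph{locally conformally K\"ahler} (\emph{l.c.K.}) when
$$d\Omega=\theta\wedge\Omega$$
with $\theta$ closed. We always assume that the \emph{Lee form} $\theta$ is not zero. If it is parallel, $M$ is \emph{Vaisman}. We call $M$ \emph{homogeneous} if a connected Lie group $G$ acts on it transitively and effectively by holomorphic isometries. It is homogeneous \emph{of a unimodular Lie group} if $G$ can be chosen with $\tr\ad=0$. It is \emph{locally homogeneous} if its universal cover is homogeneous.

Compact homogeneous l.c.K. manifolds are Vaisman \cite{HK,GMO}. Alekseevsky, Hasegawa and Kamishima \cite[Theorems 2.1 and 4.1]{AHK} described the simply connected homogeneous \emph{Vaisman} manifolds of unimodular Lie groups. They are products of $\R$ with Sasaki manifolds that fiber over homogeneous K\"ahler manifolds. This was refined for Lie groups in \cite{CH}; see also \cite{BK}.

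Without the Vaisman hypothesis, classifications have been obtained for special groups, such as reductive Lie groups \cite{ACHK}, nilpotent ones \cite{Sa} and almost abelian ones (see the survey \cite{AO}). The standard compact locally homogeneous non-Vaisman examples are the quotients of $\R\times\widetilde{SL}(2,\R)$ \cite{ACHK}, the Inoue surfaces \cite{Tr}, and the Oeljeklaus--Toma manifolds \cite{OT}. Recently Gentili and Otiman \cite[Proposition 7.2]{GO} proved that $d^c\theta$ is semipositive on every unimodular l.c.K. Lie algebra. That inequality, on homogeneous spaces, is our starting point.

\medskip

Our results involve two families of spaces, defined in Section 2. The space $P_{p,b}$ is the universal cover of the tangent bundle of the ball $\B^p$ minus its zero section, with a metric depending on $b\in(0,1)$. The space $M(Q,\tau)$ is a bundle of flat spaces $\C^k$ over a homogeneous bounded domain $D$. Here $Q$ is a group acting transitively on $D$, and $\tau$ is a $Q$-equivariant holomorphic map from $D$ to a Siegel space.

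\medskip

\noindent{\bf Theorem 3.1.} \emph{Up to a holomorphic homothety, a simply connected homogeneous l.c.K. manifold of a unimodular Lie group is of exactly one of the following types:}
\begin{enumerate}
\item[(i)] \emph{a Vaisman manifold $\R\times M_1$, with $M_1$ a homogeneous Sasaki manifold of a unimodular Lie group;}
\item[(ii)] \emph{$P_{p,b}$, with $p\ge1$ and $0<b<1$;}
\item[(iii)] \emph{$M(Q,\tau)$.}
\end{enumerate}
\emph{All of these are homogeneous l.c.K. manifolds of unimodular Lie groups.}

\medskip

Type (i) is the case treated in \cite{AHK}. Theorem 3.2 gives the corresponding list for Lie groups. Every homogeneous bounded domain occurs in type (iii), but few of these spaces have compact quotients. Let $\HH$ be the upper half-plane, and realize $\B^2$ as $\{\im w>|z|^2\}$. Consider the following K\"ahler potentials:
\begin{align*}
O_s&=\HH^s\times\C, && |z|^2+\prod_{j=1}^s\frac1{\im w_j},\\
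I_t&=\HH\times\C\times(\B^2)^t, && \frac{(\im z)^2}{\im w}+\frac1{\im w}\prod_{j=1}^t\frac1{(\im w_j-|z_j|^2)^2}.
\end{align*}
In each case the l.c.K. form is the K\"ahler form divided by the second term of the potential.

\medskip

\noindent{\bf Theorem 4.1.} \emph{A compact locally homogeneous l.c.K. manifold is either Vaisman, or its universal cover is holomorphically homothetic to one of}
$$P_{p,b}\ \ (p\ge1,\ 0<b<1),\qquad O_s\ \ (s\ge1),\qquad I_t\ \ (t\ge0).$$
\emph{Each of these spaces has compact quotients. A compact solvmanifold with an invariant non-Vaisman l.c.K. structure is covered by $O_s$ or $I_t$, and all of these occur.}

\medskip

The spaces $P_{1,b}$ appear in \cite{ACHK} and \cite[Section 3]{AHK}. The spaces $O_s$ cover the l.c.K. Oeljeklaus--Toma manifolds, and $I_0$ covers the l.c.K. Inoue surfaces $S^\pm$. We have not found in the literature the l.c.K. manifolds $P_{p,b}$ for $p\ge2$, or the compact quotients of $I_t$ for $t\ge1$. For another generalization of $S^+$ see \cite{Pe}. The theorems do not cover non-unimodular groups, for which Theorem 3.1 is false (Remark 2).

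\medskip

The idea of the proofs is as follows. Unimodularity is a form of Stokes' theorem for invariant forms. We use it to show that the kernel of $d^c\theta$ is a holomorphic foliation of one of two kinds. In the first kind $M$ carries a Vaisman metric, and the given metric is decomposed under its Reeb flow. In the second kind the leaves are flat and the leaf space is a bounded domain. A lattice then puts a rational structure on the nilradical, and the Galois conjugates of the flat fiber leave only $O_s$ and $I_t$.

Section 1 collects the basic tools and reviews homogeneous bounded domains. Section 2 constructs the examples. Section 3 proves Theorems 3.1 and 3.2, and Section 4 proves Theorem 4.1.

\section{Preliminaries}

Let $M=G/H$ be a simply connected homogeneous l.c.K. manifold; then $H$ is connected. Write $\theta=-d\phi$. The form $\omega=e^\phi\Omega$ is K\"ahler, and $g^*\phi=\phi+\chi(g)$ for a homomorphism $\chi:G\to\R$. We write $\chi$ also for its differential. The forms
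$$\psi=-\tfrac12\,d\phi\circ J,\qquad \alpha=d\psi=\ddb\phi,\qquad \beta=\ii\partial\phi\wedge\bar\partial\phi$$
are $G$-invariant, and $\ddb e^\phi=e^\phi(\alpha+\beta)$. On a Vaisman manifold, $\Omega$ is well known to be a constant multiple of $\alpha+\beta$.

\begin{Lm}\label{stokes}
$G$ is unimodular if and only if all $G$-invariant $(2n-1)$-forms are closed. In particular, a connected group of automorphisms of $M$ is unimodular if it contains a transitive unimodular subgroup.
\end{Lm}

\begin{proof}
Such forms correspond to invariant vector fields. An invariant field is represented by some $x\in\g$ normalizing $\h$, and its divergence is $-\tr_{\g/\h}\ad x$. The Killing form of $\g$ is definite on $\h$, so $\tr_\h\ad x=0$, and the divergence is $-\tr\ad x$. This proves one direction. Conversely, $\tr\ad$ defines an invariant $1$-form on $M$, whose dual vector field has divergence $-|\tr\ad|^2$.
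\end{proof}

Assume that $G$ is unimodular. Apply the lemma to $\ii\bar\partial\phi\wedge\Sigma$, where $\Sigma$ is an invariant $(2n-2)$-form. We obtain
\begin{equation}\label{parts}
d\Sigma=-d\phi\wedge\Sigma'\quad\Longrightarrow\quad \alpha\wedge\Sigma=\beta\wedge\Sigma'.
\end{equation}
For Lie algebras the next lemma is due to Gentili and Otiman \cite{GO}.

\begin{Lm}\label{positive}
If $G$ is unimodular, then $\alpha\ge0$ and $\alpha\ne0$.
\end{Lm}

\begin{proof}
Suppose that the least eigenvalue of $\alpha$ is $-t<0$, with multiplicity $l$. Then $\gamma=\alpha+t\Omega$ is semipositive of rank $n-l$. For $\Sigma=\gamma^{n-l}\wedge\Omega^{l-1}$ we can take
$$\Sigma'=(l-1)\Sigma+(n-l)t\,\gamma^{n-l-1}\wedge\Omega^l .$$
Thus $\beta\wedge\Sigma'\ge0$, whereas $\alpha\wedge\Sigma=-t\gamma^{n-l}\wedge\Omega^l<0$. This contradicts \eqref{parts}. Taking $\Sigma=\Omega^{n-1}$ shows that $\alpha\ne0$.
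\end{proof}

We next review the facts on homogeneous K\"ahler manifolds that we need.

\medskip

\noindent{\bf Theorem} (Dorfmeister--Nakajima \cite{DN}). \emph{Every homogeneous K\"ahler manifold is a holomorphic fiber bundle over a homogeneous bounded domain. With the induced metric, the fiber is the product of a flat homogeneous K\"ahler manifold and a flag manifold.}

\medskip

Let $D$ be a homogeneous bounded domain; for what follows see \cite{GPV,Ka,PS}. The domain $D$ is contractible. The adjoint representation identifies $\Aut(D)^0$ with the identity component of a real algebraic group. Its isotropy groups are its maximal compact subgroups.

Let $S\subset\Aut(D)^0$ be a simply transitive connected triangular subgroup, and let $o\in D$. The identification $\s=T_oD$ makes $\s$ a \emph{normal $j$-algebra}. We have $\s=\ma\oplus\s'$, where $\s'=[\s,\s]$ and $\ma$ is its orthogonal complement for the Bergman metric. The algebra $\ma$ is abelian and acts diagonalizably on $\mathfrak{aut}(D)$. It has a basis $A_1,\dots,A_r$, with dual basis $\ve_1,\dots,\ve_r$, such that the roots of $\ma$ in $\s'$ and their multiplicities are
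$$\ve_i\ \ (1),\qquad \tfrac12\ve_i\ \ (2m_i),\qquad \tfrac12(\ve_i\pm\ve_j)\ \ (n_{ij})\quad\text{for } i<j.$$
The numbers $m_i$ and $n_{ij}$ may be zero. Moreover:
\begin{itemize}
\item $\s_{\ve_i}=\R e_i$, with $Je_i=A_i$;
\item $J$ preserves $\s_{\ve_i/2}$ and exchanges the two spaces $\s_{(\ve_i\pm\ve_j)/2}$;
\item if $x\neq0$ lies in one of these spaces, then $[Jx,x]$ is a positive multiple of $e_i$;
\item $[Jx,e_j]=x$ for $x\in\s_{(\ve_i+\ve_j)/2}$.
\end{itemize}
If all $n_{ij}$ vanish, $D$ is the product of the balls $\B^{1+m_i}$. In general
\begin{equation}\label{deltaS}
\tr\ad_\s A_i=1+m_i+\textstyle\sum_{j>i}n_{ij}>0.
\end{equation}
Let $\chi$ be a real character of $S$, and put $\phi(so)=\chi(s)$. Then $\ddb\phi\,(x,y)=\frac12\chi(J[x,y])$ on $\s$. By the relations above, $\ddb\phi>0$ exactly when all $\chi(A_i)<0$.

The next lemma is a version of the technique of \emph{modification} used in \cite{DN,AHK}.

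\begin{Lm}\label{modif}
Let $Q_1\subset\Aut(D)$ be connected and transitive. We can choose $S$, $o$ and a compact torus $T$ with the following properties. The torus fixes $o$, normalizes $S$, preserves the root spaces, and fixes all $A_i$ and $e_i$. Moreover $\s'\subset\q_1$, and $\tilde A_i=A_i+t_i\in\q_1$ for suitable $t_i\in\mt$.
\end{Lm}

\begin{proof}
Let $\hat Q=R\ltimes U$ be the identity component of the Zariski closure of $Q_1$, with $R$ reductive and $U$ unipotent. Take an Iwasawa decomposition $R=KAN_R$. Put $S=AN_RU$, let $o$ be a fixed point of $K$, and let $T$ be the maximal compact central torus of $R$. Then $S$ is triangular and simply transitive, and $K$ is the isotropy group of $\hat Q$ at $o$.

By Chevalley's theorem $[\hat\q,\hat\q]=[\q_1,\q_1]$. Hence $\s'\subset\q_1$ and $\hat\q=\q_1+\mk=\q_1+\mt$. Finally, $T$ acts by automorphisms of the normal $j$-algebra $\s$. Being connected, it fixes $\ma$ pointwise, and therefore fixes each $e_i=-JA_i$.
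\end{proof}

\begin{Lm}\label{base}
In the same situation, let $\phi$ be a strictly plurisubharmonic function on $D$ with $d\phi$ invariant under $Q_1$. Let $\omega_D$ be a closed real $(1,1)$-form with $e^{-\phi}\omega_D$ invariant under $Q_1$. Then $\omega_D$ is a constant multiple of $\ddb e^\phi$.
\end{Lm}

\begin{proof}
The $\tilde A_i$ and $\s'$ span a subalgebra $\tilde\s\subset\q_1$, which we identify with $T_oD$. On it, $d\phi$ is a character $\chi$, and $\chi_i:=\chi(\tilde A_i)=-2\,\ddb\phi\,(e_i,Je_i)<0$. The form $\Xi=e^{-\phi}\omega_D$ is closed for $d_\chi=d+\chi\wedge$.

Put $E=\sum\tilde A_i$. The eigenvalues of $\ad E$ have nonnegative real parts, and $\chi(E)<0$. So $d_\chi\iota_E+\iota_Ed_\chi=\mathcal L_E+\chi(E)$ is invertible on $\Lambda\tilde\s^*$. Hence $\Xi=d_\chi\vartheta$ for some $\vartheta\in\tilde\s^*$, that is,
$$\Xi(x,y)=\chi(x)\vartheta(y)-\chi(y)\vartheta(x)-\vartheta([x,y]).$$
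We now use $\Xi(Jx,Jy)=\Xi(x,y)$. Let $y$ be a root vector for $\ve_i/2$ or for $(\ve_i\pm\ve_j)/2$, $i<j$. Then $[e_i,Jy]=0$, so
$$\vartheta\bigl((\chi_i-\tfrac12-\ad t_i)y\bigr)=\Xi(\tilde A_i,y)=-\Xi(e_i,Jy)=0.$$
The operator on the left is invertible, so $\vartheta$ vanishes on these root spaces. For $i\ne j$, the equations $\Xi(\tilde A_i,\tilde A_j)=\Xi(e_i,e_j)$ and $\Xi(\tilde A_i,e_j)=\Xi(\tilde A_j,e_i)$ give
$$\chi_i\vartheta(\tilde A_j)=\chi_j\vartheta(\tilde A_i),\qquad \chi_i\vartheta(e_j)=\chi_j\vartheta(e_i).$$
Thus $\vartheta$ is a combination of $\chi$ and $\chi\circ J$. As $d_\chi\chi=0$, the possible $\Xi$ form a space of dimension at most one. This space contains $e^{-\phi}\ddb e^\phi$.
\end{proof}

Let $(V,\omega_V)$ be a real symplectic vector space. The \emph{Siegel space} $\Sg(V)$ consists of the complex structures $I$ on $V$ for which $\omega_V(\cdot,I\cdot)$ is a Euclidean product. It is biholomorphic to a bounded domain. For a map $\tau$ from a complex manifold $D$ to $\Sg(V)$, the following conditions are equivalent:
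\begin{itemize}
\item $\tau$ is holomorphic, that is, $d\tau(Jv)=\tau\,d\tau(v)$;
\item the $(0,1)$-spaces of $\tau(w)$ form a holomorphic subbundle of $D\times V_\C$;
\item the almost complex structure $J\oplus\tau$ on $D\times V$ is integrable.
\end{itemize}
The following is a form of the lemma on symplectic representations in \cite{GPV,PS}. We include a proof, since we make no assumption on eigenvalues.

\begin{Lm}\label{symp}
Let $I\in\Sg(V)$ and $X,Y\in\mathfrak{sp}(V)$ satisfy $[X,Y]=Y$ and $[X,I]=I[Y,I]$. Let $X_0$ and $X_1$ be the skew and symmetric parts of $X$. Then $X_0$ commutes with $X_1$ and $Y$, and the eigenvalues of $X_1$ lie in $\{0,\pm\frac12\}$. On the $-\frac12$-eigenspace of $X_1$ we have $Y=I$, and on the other eigenspaces $Y=0$.
\end{Lm}

\begin{proof}
Write $Y=Y_0+Y_1$ in the same way. Skew parts commute with $I$ and symmetric parts anticommute with it. With $c=[X_0,Y_0]$, the hypotheses read
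$$X_1=IY_1,\qquad Y_0=c+2IY_1^2,\qquad Y_1=PY_1+P'Y_1,$$
where $P=\ad X_0$ and $P'=-I\ad Y_0$. On the symmetric part of $\mathfrak{sp}(V)$, with the trace product, $P$ is skew and $P'$ is symmetric. Also $[P',P]=I\ad c$ and $\tr(cY_0)=0$. Therefore
$$-|PY_1|^2=\langle PY_1,P'Y_1\rangle=\tfrac12\langle I[c,Y_1],Y_1\rangle=\tr(cIY_1^2)=\tfrac12|c|^2 .$$
So $c=0$ and $PY_1=0$. It follows that $Y_0=2IY_1^2$ and $Y_1=4Y_1^3$. Since $X_1^2=Y_1^2$, we get the stated eigenvalues, and $Y=I(2X_1^2-X_1)$.
\end{proof}

\section{Homogeneous l.c.K. manifolds of non-Vaisman type}

\begin{Ex}[the spaces $P_{p,b}$]\label{exP}
Give the unit ball $\B^p$ the K\"ahler metric $h$ with potential $-\log(1-|z|^2)$. On its tangent bundle, with coordinates $(z,v)$, let $|v|$ be the $h$-norm and put
$$\kappa=\re\,d\bigl(\ii h_{j\bar l}\,v^j\,d\bar z^l\bigr).$$
Since $h$ is K\"ahler, $h_{j\bar l}v^jd\bar z^l$ is $\bar\partial$-closed, so $\kappa$ has type $(1,1)$. Outside the zero section define
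$$\omega_b=\ddb|v|+b\kappa,\qquad \Omega_b=\omega_b/|v| .$$
The unimodular group $\R_+\times PU(p,1)$, where $\R_+$ multiplies $v$, is transitive and preserves $\Omega_b$. At $z=0$, $v=(1,0,\dots,0)$, the Hermitian matrix of $\omega_b$ splits into blocks in the pairs $(v^j,z^j)$. These are
$$\begin{pmatrix}1/4&b/2\\ b/2&1\end{pmatrix}\ \ (j=1),\qquad \begin{pmatrix}1/2&b/2\\ b/2&1/2\end{pmatrix}\ \ (j\ge2).$$
Thus $\Omega_b$ has eigenvalues $1\pm b$ with respect to $\Omega_0=\alpha+\beta$, where $\phi=\log|v|$. For $0<b<1$ it is a non-Vaisman l.c.K. form, and $b$ is a homothety invariant. We denote the universal cover by $P_{p,b}$.

To obtain a compact quotient, divide by $v\mapsto2v$ and by a torsion-free cocompact lattice of $PU(p,1)$, which exists by \cite{Bo}.
\end{Ex}

\begin{Ex}[the spaces $M(Q,\tau)$]\label{exM}
Let $D$ be a homogeneous bounded domain, let $\dim_\R V=2k>0$, and let $\tau:D\to\Sg(V)$ be holomorphic. Let $Q\subset\Aut(D)\times Sp(V)$ be a closed connected subgroup which is transitive on $D$ and for which $\tau$ is equivariant. Write $\lambda:Q\to Sp(V)$ for the projection. The isotropy groups of $Q$ in $D$ are compact, so we may define
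$$\phi(go)=\chi(g)=-\tfrac1k\log\det\Ad_Q(g).$$
\emph{We require $\phi$ to be strictly plurisubharmonic.} Then $M(Q,\tau)$ is $D\times V$ with the complex structure $J\oplus\tau$ and the form
$$\Omega=e^{-\phi}\bigl(\ddb e^\phi+\omega_V\bigr).$$
Let $g\in Q$ act on $V$ by $e^{\chi(g)/2}\lambda(g)$, which has determinant $e^{k\chi(g)}$. Then $Q\ltimes V$ is unimodular and transitive, and it preserves $J$ and $\Omega$. Since $\alpha+\beta$ is degenerate, $M(Q,\tau)$ is not Vaisman.

By \eqref{deltaS}, the requirement on $\phi$ always holds when $Q$ projects isomorphically onto $S$. In particular every $D$ and every $k$ occur, with $\tau$ constant. Non-solvable groups occur too, such as the connected affine group of a Siegel upper half-space.
\end{Ex}

\begin{Ex}[the spaces $O_s$ and $I_t$]\label{exO}
Take $k=1$ and $Q\cong S$. For $D=\HH^s$ and constant $\tau$ we get $O_s$. It has compact solvmanifold quotients, the Oeljeklaus--Toma manifolds of number fields with one complex place \cite{OT} (see also \cite[Section 5]{AO}).

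For $D=\HH\times(\B^2)^t$, let $\tau$ be the projection to $\HH=\Sg(\R^2)$. Then $z=x+wy$ is a holomorphic fiber coordinate, and $dx\wedge dy=\ddb\bigl((\im z)^2/\im w\bigr)$. So we get $I_t$.
\end{Ex}

\begin{Ex}[compact quotients of $I_t$]\label{exI}
The product $N$ of $t+1$ three-dimensional Heisenberg groups acts on $I_t$ by holomorphic isometries:
\begin{align*}
(w,z)&\mapsto(w+a_1,\ z+a_2w+a_3), && a_1,a_2,a_3\in\R,\\
(w_j,z_j)&\mapsto(w_j+c_j+2\ii\bar\zeta_jz_j+\ii|\zeta_j|^2,\ z_j+\zeta_j), && c_j\in\R,\ \zeta_j\in\C .
\end{align*}
It is simply transitive on the common level sets of $\im w$ and the $\im w_j-|z_j|^2$. Let $u_0,u_0'>0$ and $u_j\in\C^*$ satisfy $u_0u_0'\prod|u_j|^2=1$. The map
\begin{equation}\label{units}
(w,z,w_j,z_j)\mapsto(u_0w,\ u_0u_0'z,\ |u_j|^2w_j,\ u_jz_j)
\end{equation}
multiplies both terms of the potential by $u_0u_0'^{\,2}$, so it is an isometry. Conjugation by it multiplies $a_1,a_2,a_3,\zeta_j,c_j$ by $u_0,\ u_0',\ u_0u_0',\ u_j,\ |u_j|^2$ respectively.

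Let $F$ be a totally real field of degree $t+1$, with ring of integers $\mathfrak o_F$. Choose a non-square $a\in\mathfrak o_F$ that is positive under exactly one embedding. Then $E=F(\sqrt a)$ has two real places and $t$ complex places. Let $x\mapsto\bar x$ be the involution of $E/F$, and put $\mathfrak o=\mathfrak o_F[\sqrt a]$. Make $\Lambda=\mathfrak o\times\mathfrak o_F$ a group by
$$(x,c)(y,c')=\bigl(x+y,\ c+c'+(x\bar y-\bar xy)/\sqrt a\bigr).$$
It is a lattice in $(E\otimes\R)\times(F\otimes\R)$. Splitting over the places of $F$ identifies this group with $N$.

Let $U\subset\mathfrak o^\times$ be a torsion-free subgroup of finite index, positive at both real places. It acts on $\Lambda$ by $(x,c)\mapsto(ux,u\bar uc)$. This is conjugation by \eqref{units}, where $u_0,u_0',u_j$ are the images of $u$ at the places of $E$. By Dirichlet's theorem, $u\mapsto(\log u_0,\log|u_1|,\dots,\log|u_t|)$ embeds $U$ as a lattice in $\R^{t+1}$.

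Choosing logarithms on a basis of $U$, we extend \eqref{units} to an action of $U\otimes\R$. The solvable group $(U\otimes\R)\ltimes N$ is then simply transitive on $I_t$, and $\Gamma=U\ltimes\Lambda$ is a cocompact lattice in it. Thus $\Gamma\backslash I_t$ is a non-Vaisman l.c.K. solvmanifold of complex dimension $2t+2$.

The case $t=0$ gives Inoue surfaces $S^+$, and $E=\Q(\sqrt[4]2)$ gives an example with $t=1$. Unlike the fundamental group of an Oeljeklaus--Toma manifold, $\Gamma$ is not virtually metabelian.
\end{Ex}

\section{Homogeneous l.c.K. manifolds of unimodular Lie groups}

\begin{Th}\label{main}
Up to a holomorphic homothety, a simply connected homogeneous l.c.K. manifold of a unimodular Lie group is of exactly one of the following types:
\begin{enumerate}
\item[(i)] a Vaisman manifold $\R\times M_1$, with $M_1$ a homogeneous Sasaki manifold of a unimodular Lie group;
\item[(ii)] $P_{p,b}$, with $p\ge1$ and $0<b<1$;
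\item[(iii)] $M(Q,\tau)$.
\end{enumerate}
All of these are homogeneous l.c.K. manifolds of unimodular Lie groups.
\end{Th}

The last assertion is standard for (i), and was shown in Section 2 for (ii) and (iii). The three types are distinguished by comparing $\Omega$ with $\alpha+\beta$. Now let $M=G/H$ with $G$ unimodular. The kernel $\F$ of $\alpha$ is an invariant foliation with complex leaves. Let $k$ be their dimension and put $m=n-k$. We have $m\geq1$ by Lemma \ref{positive}, and $k\ge1$ because \eqref{parts} gives $\alpha^n=0$.

\begin{Ps}\label{foliation}
The foliation $\F$ is holomorphic, and one of the following holds:
\begin{enumerate}
\item[(I)] $k=1$ and $d\phi|_\F\ne0$;
\item[(II)] $d\phi|_\F=0$, and the leaves are flat K\"ahler manifolds.
\end{enumerate}
\end{Ps}

\begin{proof}
With $\Sigma=\alpha^m\wedge\Omega^{k-1}$, formula \eqref{parts} gives $(k-1)\,\beta\wedge\alpha^m\wedge\Omega^{k-1}=0$. So $k=1$ or $d\phi|_\F=0$.

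We study the normal bundle $\mathcal N=TM/\F$ in the manner of \cite{Bu}. Along a leaf $F$ it has the flat Bott connection, which preserves $\alpha$. Since $J$ is integrable, $\mathcal N^{0,1}$ is a holomorphic subbundle of the flat bundle $\mathcal N_\C$. So $J$ defines a holomorphic map $\sigma$ from the universal cover of $F$ to $\Sg(\R^{2m})$. If $\sigma$ is constant for every leaf, then $J$ descends to the local leaf spaces, and $\F$ is holomorphic.

Suppose that $d\phi|_\F\neq0$. Let $Z$ be the invariant section of $\F^{1,0}$ with $Z\phi=1$. The field $[Z,\bar Z]$ is tangent to $\F$. It is annihilated by $\partial\phi$ and $\bar\partial\phi$ because $\alpha|_\F=0$, so it vanishes. Invariant vector fields are complete, hence the leaves are covered by $\C$. By Liouville's theorem $\sigma$ is constant.

Suppose that $d\phi|_\F=0$. Then $\Omega|_F$ is K\"ahler, and $\beta\wedge\alpha^{m-1}=c\,\alpha^m$ for a constant $c$. Let $\rho$ be the Chern--Ricci form of $\Omega$, which is closed and invariant. For $\Sigma=\alpha^{m-1}\wedge\rho^l\wedge\Omega^{k-l}$, formula \eqref{parts} gives
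$$\bigl(1-(k-l)c\bigr)\,\alpha^m\wedge\rho^l\wedge\Omega^{k-l}=0\qquad(0\le l\le k).$$
The case $l=0$ gives $c=1/k$. The other cases then say that all elementary symmetric functions of the eigenvalues of $\rho|_F$ vanish. Thus $\rho|_F=0$.

View $\sigma$ as a symmetric matrix with positive imaginary part. In the corresponding holomorphic frame, the metric induced by $\alpha$ on $\mathcal N^{0,1}$ is a constant multiple of $\im\sigma$. The holomorphic normal bundle of $F$ is the dual of $\mathcal N^{0,1}$. Since $\Omega^n$ is a constant multiple of $\alpha^m\wedge\Omega^k$, we obtain
$$\mathrm{Ric}_F=\rho|_F-\ddb\log\det\im\sigma=-\ddb\log\det\im\sigma\ge0 .$$
The leaf is homogeneous, hence complete. A complete manifold with $\mathrm{Ric}\geq0$ has no nonconstant bounded harmonic functions \cite{Y}. So $\sigma$ is constant and $\mathrm{Ric}_F=0$. Finally, a Ricci-flat homogeneous manifold is flat \cite{AK}.
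\end{proof}

\begin{Ps}\label{first}
In case {\rm(I)}, $M$ is of type {\rm(i)} or {\rm(ii)}. If $M$ is $P_{p,b}$, then $\g_0=\ker\chi$ is isomorphic to $\mathfrak{su}(p,1)$.
\end{Ps}

\begin{proof}
Choose holomorphic coordinates in which $\F$ is spanned by $\partial_z$. Since $\iota_{\partial_z}\alpha=0$, the function $\phi_z$ is holomorphic. So $Z=\partial_z/\phi_z$ is a holomorphic vector field. The flows of
$$\xi=Z+\bar Z,\qquad \eta=J\xi=\ii(Z-\bar Z)$$
commute with $G$ and preserve $J$ and $d\phi$. Hence they preserve the positive form $\Omega_0=\alpha+\beta$. This is an l.c.K. form whose Lee field is a multiple of the Killing field $\xi$, so it is Vaisman. The flow of $\xi$ splits $M$ as $\R\times M_1$. Here $M_1=\{\phi=0\}$ is Sasaki, with contact form $\psi$ and Reeb field $\eta$. It is homogeneous under the unimodular group $\ker\chi$.

\smallskip
\emph{Step 1: decomposition of $\Omega$.}
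Consider the finite-dimensional space of $G$-invariant complex $(1,1)$-forms $\Xi$ with $d(e^\phi\Xi)=0$. The two flows act unitarily on it. So it is spanned by forms with $\mathcal L_Z\Xi=\mu\Xi$ and $\mathcal L_{\bar Z}\Xi=-\bar\mu\Xi$.

For a closed $(1,1)$-form $\gamma$, Cartan's formula gives $\mathcal L_{\bar Z}\mathcal L_Z\gamma=\partial\bar\partial\bigl(\gamma(Z,\bar Z)\bigr)$. Since $\Xi(Z,\bar Z)$ is constant, we get
$$(1+\mu)(1-\bar\mu)\,e^\phi\Xi=\Xi(Z,\bar Z)\,\partial\bar\partial e^\phi .$$
If $\mu=0$, then $\Xi$ is a multiple of $\Omega_0$. If $\mu\ne0$, applying $Z$ to the constant $\Xi(Z,\bar Z)$ shows that it vanishes, and so $\mu=\pm1$. Therefore
$$\Omega=c\,\Omega_0+\Xi+\bar\Xi,\qquad c>0,$$
where $\Xi$ has $\mu=1$. If $\Xi=0$ we are in type (i). Assume that $\Xi\ne0$. Then $\mathcal L_\eta\Omega\ne0$, so $\eta$ is not the vector field of any element of $\g$.

\smallskip
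\emph{Step 2: $\g_0$ is semisimple} (compare \cite{Ha}).
Otherwise $\g_0$ contains a nonzero abelian ideal $\mb$ of $\g$. Suppose that $x\in\mb$ is tangent to $\F$ at some point. Then for some constant $c'$ the Killing field $x-c'\eta$ of $\Omega_0$ vanishes there. Its linearization is skew, and is nilpotent because $\ad x$ is. So $x=c'\eta$, whence $x=0$.

We may therefore define a $1$-form $\zeta$ as follows. It equals $\psi$ on the directions of $\mb$, and vanishes on $\F$ and on the $\Omega_0$-orthogonal complement of $\mb+\F$. It is invariant under $G$, $\xi$ and $\eta$, so it is basic for $\F$. For $x\in\mb$ we have $\iota_x(\alpha-d\zeta)=-d\bigl((\psi-\zeta)(x)\bigr)=0$. Thus $(\alpha-d\zeta)^{n-1}=0$, and so $\alpha^{n-1}=d\Theta$ with $\Theta$ invariant and basic. The basic form $\alpha\wedge\Theta$ has degree $2n-1$, so it is zero. Hence
$$d(d\phi\wedge\psi\wedge\Theta)=d\phi\wedge\psi\wedge\alpha^{n-1}\neq0,$$
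contrary to Lemma \ref{stokes}.

\smallskip
\emph{Step 3: a noncompact root.}
Fix $o\in M_1$, and regard $\psi$ as a linear form on $\g_0$. Let $y\in\g_0$ be its dual under the Killing form. Since $\alpha(x,x')=-\psi([x,x'])$, the centralizer $\ml$ of $y$ consists of the elements tangent to $\F$ at $o$. For $x\in\ml$, the Killing field $x-\psi(x)\eta$ vanishes at $o$. So $\ml$ is compactly embedded in $\g_0$. Consequently $\ml=\h\oplus\R y$, and $\ml$ contains a compact Cartan subalgebra $\mt\ni y$ of $\g_0$. The contact plane at $o$ is $\ml^\perp$, and $J$ commutes with $\ml$ on it. Its $(1,0)$-part is thus the sum of the root spaces of a set of roots $\Delta^+$.

Define an invariant $(1,0)$-field $Y$ by $\iota_Y\Omega_0=\iota_Z\Xi$. It determines $\Xi$, because $2e^\phi\Xi=d(e^\phi\iota_Z\Xi)$; in particular $Y\ne0$. It satisfies $Y\phi=0$, $[\xi,Y]=0$ and $[\eta,Y]=2\ii Y$. So $Y$ is represented by a vector $E\in\ml^\perp_\C$ with
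$$[x,E]=2\ii\psi(x)E\qquad(x\in\ml).$$
This says that $E$ is a root vector for the root $\gamma=2\ii\psi|_\mt\in\Delta^+$, and that $E$ commutes with $\h$. Also $y$ is a multiple of the coroot of $\gamma$, so it lies in one simple ideal. Any other simple ideal would lie in $\h$. Hence $\g_0$ is simple.

For $\nu\in\Delta^+$ we have $\gamma([E_\nu,\bar E_\nu])=-2\ii\alpha(E_\nu,\bar E_\nu)>0$. The bracket $[E_\nu,\bar E_\nu]$ is a positive multiple of the coroot of $\nu$ if $\nu$ is noncompact, and a negative multiple otherwise. Therefore
\begin{equation}\label{roots}
\Delta^+=\{\nu\text{ noncompact}:\langle\nu,\gamma\rangle>0\}\cup\{\nu\text{ compact}:\langle\nu,\gamma\rangle<0\}.
\end{equation}
In particular $\gamma$ is noncompact.

\smallskip
\emph{Step 4: identification.}
By integrability of $J$, a root that is a sum of two elements of $\Delta^+$ lies in $\Delta^+$ or is orthogonal to $\gamma$. By \eqref{roots}, the sum of two noncompact roots of $\Delta^+$ is therefore never a root. Every noncompact root lies in $\pm\Delta^+$. It follows that the noncompact roots in $\Delta^+$ span an abelian subspace stable under the maximal compact subalgebra. So $\g_0$ is of Hermitian type.

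The algebra $\mathfrak{sl}(2,\C)$ spanned by $E,\bar E,y$ commutes with $\h$. Within it, $E+\bar E$ is conjugate to a multiple of $y$. So the centralizer of $E+\bar E$ in $\g_0$ is $\R(E+\bar E)\oplus\h$, and $\g_0$ has real rank one. Hence $\g_0\cong\mathfrak{su}(p,1)$.

The noncompact roots of $\mathfrak{su}(p,1)$ are all equivalent under automorphisms. The root $\gamma$ determines $\psi$, $\h$, $\Delta^+$ and the line $\C E$. So $n=2p$, the triple $(M,J,\phi)$ depends only on $p$, and $\Xi$ is unique up to a complex factor. All of this applies in particular to Example \ref{exP}. We may thus identify $M$ with that example, and the flow of $\eta$ makes the complex factor positive. Then $\Omega=c\,\Omega_b$ with $b>0$, and positivity gives $b<1$.
\end{proof}

In case (II) we take $G=\Aut(M)^0$, which is unimodular by Lemma \ref{stokes}.

\begin{Ps}\label{second}
In case {\rm(II)}, $M$ is holomorphically homothetic to some $M(Q,\tau)$ with $G=Q\ltimes V$.
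\end{Ps}

\begin{proof}
\emph{Step 1: the base.}
Let $L$ be the identity component of the stabilizer of $\psi\in\g^*$. It is closed and contains $H$, and the fibers of $M\to D=G/L$ are the leaves. By Proposition \ref{foliation}, this map is holomorphic and $(D,\alpha)$ is a homogeneous K\"ahler manifold. The function $\phi$ descends to $D$.

Apply the theorem of Dorfmeister and Nakajima to $D$. There is no flag factor, since $\alpha$ is exact. There is no flat factor either. Indeed, on its Euclidean cover $\phi$ would have bounded gradient and constant positive Laplacian, contradicting the divergence theorem. So $D$ is a homogeneous bounded domain. As $D$ is contractible, the leaves are simply connected, and thus isometric to $\C^k$.

\smallskip
\emph{Step 2: horizontal transport is affine.}
We use the horizontal lifts for the K\"ahler form $\omega$, as in \cite{Sc}. Transport along paths of $D$ exists because $\Omega$ is complete. It preserves the restriction of $\omega$ to the fibers, because $d\omega=0$.

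Write locally $\omega=\ddb\Phi$, with holomorphic coordinates $z^a$ along the fibers. Let $s$ be one of the holomorphic coordinates on $D$, and put $f=\partial_s\Phi$. The horizontal lift of $\partial_s$ is $\partial_s-\mathrm{grad}^{1,0}f$, with the gradient taken along the fibers. The variation of the complex structure of a fiber is the $\bar\partial$ of this lift along the fiber. In flat unitary coordinates on that fiber, its components are $-\partial_{\bar a}\partial_{\bar b}f$. They are the components of a $G$-invariant tensor evaluated on $\partial_s$, so they are globally defined and bounded on the fiber.

The fiber Laplacian satisfies $\Delta f=\partial_s\log\det(\Phi_{a\bar b})$. Since all fibers are Ricci-flat, $\Delta f$ is pluriharmonic on each fiber. So the components above are bounded biharmonic functions on $\C^k$, and hence constant. The variation of the fiber metric is therefore parallel. It follows that transport preserves the Levi-Civita connections of the fibers.

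\smallskip
\emph{Step 3: the splitting.}
Let $X,Y$ be the horizontal lifts of commuting real vector fields. For vertical $W$, the equation $d\omega=0$ gives $W\bigl(\omega(X,Y)\bigr)=\omega([X,Y],W)$. By Step 2 the vertical field $[X,Y]$ is affine on each fiber, so $\omega(X,Y)$ is a polynomial there. It is also bounded there, by homogeneity. Hence it is constant on fibers, and $[X,Y]=0$.

Thus $M=D\times V$ and $\omega=\omega_D+\omega_V$, where $(V,\omega_V)$ is a symplectic vector space and $\omega_D$ is a K\"ahler form on $D$. The complex structure is $J\oplus\tau$ for a map $\tau:D\to\Sg(V)$, which must be holomorphic. By Lemma \ref{base}, $\omega_D=c\,\ddb e^\phi$. After rescaling $\Omega$ and $\omega_V$, we have $c=1$.

The group $G$ preserves the splitting and acts affinely on $V$. It contains the translations of $V$, since they preserve $J$ and $\Omega$. So $G=Q\ltimes V$, where $g\in Q$ acts on $V$ by $e^{\chi(g)/2}\lambda(g)$ with $\lambda(g)\in Sp(V)$. Here
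\begin{equation}\label{Q}
Q=\{(a,\lambda)\in\Aut(D)\times Sp(V):\ a^*d\phi=d\phi,\ \ \tau\circ a=\lambda\tau\lambda^{-1}\}^0 .
\end{equation}
Unimodularity of $G$ reads $\log\det\Ad_Q+k\chi=0$. This is the definition of $\phi$ in Example \ref{exM}, up to an additive constant, which can be absorbed in the rescaling.
\end{proof}

This completes the proof of Theorem \ref{main}.

\medskip

We need more information on the group \eqref{Q}. Let $\bar Q$ be its image in $\Aut(D)$. The kernel $\mk_0$ of $\q\to\bar\q$ acts unitarily on $V$, so the invariant form $\tr\lambda(x)\lambda(x')$ is negative definite on it. We identify $\bar\q$ with the orthogonal complement of $\mk_0$ for this form. Then $\q=\mk_0\oplus\bar\q$ is a sum of ideals.

\begin{Ps}\label{weights}
Let $S$ be given by Lemma \ref{modif} for a connected transitive subgroup of $\bar Q$. Then $\s\subset\bar\q$. Under $\lambda(\ma)$ we have
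$$V=V^0\oplus\bigoplus_i(V_i^+\oplus V_i^-),$$
with weights $0$ and $\pm\ve_i/2$. The operator $\lambda(e_i)$ equals $\tau(o):V_i^-\to V_i^+$ on $V_i^-$, and vanishes on the other summands.
\end{Ps}

\begin{proof}
Put $I=\tau(o)$. Since $\tilde A_i=Je_i$ at $o$ and $\tau$ is holomorphic, Lemma \ref{symp} applies to $X=\lambda(\tilde A_i)$ and $Y=\lambda(e_i)$. Hence
$$(\tilde A_i,X)=(A_i,X_1)+(t_i,X_0)$$
is the decomposition into commuting hyperbolic and elliptic parts. The one-parameter group of $(t_i,X_0)$ therefore normalizes $Q$. It fixes $o$ and $I$, and it preserves the character $\det\Ad_Q$. As $Q$ is transitive, it preserves $\phi$ and commutes with $\tau$. So it lies in $Q$, by \eqref{Q}. Thus $A_i\in\bar\q$, and $\s\subset\bar\q$.

Repeat the argument with $t_i=0$. Now $(0,X_0)\in\mk_0$ is orthogonal to $A_i$, so $\tr X_0^2=0$ and $X_0=0$. The $\lambda(A_i)$ are thus commuting symmetric operators. Let $V_i^\pm$ be the $\pm\frac12$-eigenspaces of $\lambda(A_i)$. For $j\ne i$, the operator $\lambda(A_j)$ commutes with $\lambda(e_i)$ and anticommutes with $I$. These two agree on $V_i^-$, so $\lambda(A_j)$ vanishes on $V_i^-$ and on $V_i^+=IV_i^-$.
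\end{proof}

We can now extend \cite[Theorem 2.1]{AHK} to non-Vaisman Lie groups.

\begin{Th}\label{groups}
A simply connected unimodular Lie group with a left-invariant non-Vaisman l.c.K. structure is holomorphically homothetic to one of the following:
\begin{itemize}
\item $P_{1,b}$, which is the group $\R\times\widetilde{SL}(2,\R)$;
\item $M(S,\tau)$, which is the completely solvable group $S\ltimes V$, where $\s$ is a normal $j$-algebra acting on $V$ as in Proposition \ref{weights}.
\end{itemize}
\end{Th}

\begin{proof}
Let $G_1$ be the group. In case (I), apply Proposition \ref{first} to $G_1$. Since $\h=0$, the algebra $\g_0$ has rank one, so $p=1$.

In case (II), $G_1$ is a subgroup of the linear group $Q\ltimes V$. Every compact subgroup of $Q\ltimes V$ has a fixed point in $D\times V$. So $G_1$ has no nontrivial compact subgroup, and being linear it is solvable. Apply Lemma \ref{modif} to its image in $\Aut(D)$. The Zariski closure of this image has identity component $TS$.

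The identity component of the preimage of $TS$ in $Q\ltimes V$ contains $G_1$. So it is unimodular, by Lemma \ref{stokes}. It contains $S\ltimes V$, by Proposition \ref{weights}. Taking traces on its Lie algebra gives $\tr\ad_\s+k\chi=0$ on $\ma$. Hence $M=M(S,\tau)$.
\end{proof}

\begin{Rm}
The proofs do not use the results of \cite{AHK}. For type (i), note that the flat factor in \cite[Theorem 4.2]{AHK} need not split off metrically. For example, $\HH\times\C$ with the potential $-\log\im w+(\im z)^2/\im w$ is a homogeneous K\"ahler manifold of the unimodular group $SL(2,\R)\ltimes\R^2$. Its K\"ahler form is exact, so it has a quantization. It is not a K\"ahlerian product, since horizontal transport between the lines $w=\mathrm{const}$ is not isometric.
\end{Rm}

\begin{Rm}
Unimodularity cannot be dropped. For $n\ge3$, the metric $|dz|^2/|\im z|^2$ on the simply connected manifold $\C^n\setminus\R^n$ is l.c.K. and homogeneous under $(\R_+\times SO(n))\ltimes\R^n$. Here $\phi=2\log|\im z|$ is not plurisubharmonic, so this space is not on our list. We do not classify the non-unimodular case.
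\end{Rm}

\section{Compact locally homogeneous l.c.K. manifolds}

\begin{Th}\label{compact}
A compact locally homogeneous l.c.K. manifold is either Vaisman, or its universal cover is holomorphically homothetic to one of
$$P_{p,b}\ \ (p\ge1,\ 0<b<1),\qquad O_s\ \ (s\ge1),\qquad I_t\ \ (t\ge0).$$
Each of these spaces has compact quotients. A compact solvmanifold with an invariant non-Vaisman l.c.K. structure is covered by $O_s$ or $I_t$, and all of these occur.
\end{Th}

The compact quotients were given in Section 2. By Proposition \ref{first}, no unimodular solvable group is transitive on $P_{p,b}$. So it suffices to prove the first assertion.

Let $M$ be the universal cover. The group $\Aut(M)$ has finitely many components. Hence $G=\Aut(M)^0$ contains a cocompact lattice $\Gamma$, and is unimodular. By Theorem \ref{main}, we may assume that $M=M(Q,\tau)$ and $G=Q\ltimes V$.

We use the notation of Lemma \ref{modif} and Proposition \ref{weights}, with $Q_1=\bar Q$. On $\ma$ write
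$$\delta=\tr\ad_\q=-k\chi=\textstyle\sum d_i\ve_i .$$
All $d_i$ are positive, since $\phi$ is strictly plurisubharmonic. The weights of $\ma$ on the ideal $V\subset\g$ are
\begin{equation}\label{Vweights}
-\frac{\delta}{2k}\ \text{ on }V^0,\qquad -\frac{\delta}{2k}\pm\frac{\ve_i}2\ \text{ on }V_i^\pm .
\end{equation}
Replacing $R$ by a conjugate under $S$, we may assume that $\ma$ is the Lie algebra of $A$. Then $\bar\q=\mr_1\ltimes\mU$, where $\mr_1=\mr\cap\bar\q$ contains $\ma$ and $[\mr,\mr]$, and $\mU\subset\s'$. The nonzero weights of $\ma$ on $\bar\q$ are roots of $\s$ or their negatives.

\begin{Lm}\label{levi}
Let $\gamma$ be a positive root of $\ma$ in $\mr$, with coroot $H_\gamma$. Then $\gamma=\frac12(\ve_i-\ve_j)$ for some $i<j$, and $H_\gamma=2(A_i-A_j)$. All $e_l$ lie in $\mU$, and $\n=\mU\ltimes V$ is the nilradical of $\g$.
\end{Lm}

\begin{proof}
Suppose that $\gamma$ is $\ve_i$, $\ve_i/2$ or $(\ve_i+\ve_j)/2$. Then no $\ve_l+\gamma$ is a weight, so $\ve_l(H_\gamma)\ge0$ for all $l$. This gives $\delta(H_\gamma)>0$, although $\delta$ is a character. Hence $\gamma=\frac12(\ve_i-\ve_j)$, and all $e_l$ lie in $\mU$.

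The reflected weights $\ve_l-\ve_l(H_\gamma)\gamma$ are again weights. This forces $\ve_l(H_\gamma)=0$ for $l\ne i,j$, as well as $\ve_i(H_\gamma)\le2$ and $\ve_j(H_\gamma)\ge-2$. Since $\gamma(H_\gamma)=2$, equality holds in both.

The ideal $\n$ is nilpotent. A central element of $\mk_0\oplus\mr_1$ has the form $a+t$, where $a\in\ma$, and $t$ commutes with $a$ and has a zero in $M$. If $\ad(a+t)$ is nilpotent, then $a=0$ and $t$ is central in $\g$. A central element with a zero vanishes. So $\n$ is the nilradical.
\end{proof}

Every compact subgroup of $G$ has a fixed point, so $G$ has no nontrivial compact normal subgroup. We use three classical theorems.
\begin{itemize}
\item (Mostow \cite[Lemma 3.9]{Mo}; see also \cite{Ge}.) In a connected Lie group with no nontrivial compact connected normal semisimple subgroup, a lattice meets the nilradical in a lattice.
\item (Malcev; see \cite[Chapter II]{Ra}.) The logarithms of a lattice in a simply connected nilpotent Lie group generate a lattice in its Lie algebra, and span a rational form of it.
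\item (Borel density; see \cite{Da}.) In any representation, the Zariski closure of the image of a lattice contains each one-parameter subgroup of the image of $G$ whose generator has only real eigenvalues.
\end{itemize}
Thus $\n$ has a rational form, and $\Ad\Gamma$ preserves a lattice in it. On any rational $\Gamma$-invariant subquotient of $\n$, the group $\Gamma$ has determinant $\pm1$. By Borel density,
\begin{equation}\label{trace}
\text{$\ma$ acts with trace zero on every such subquotient.}
\end{equation}
This applies in particular to the lower central series $\n=C^1\supset C^2\supset\cdots$.

The field automorphisms of $\C$ act on $\n_\C$ through the rational form, and commute with $\Ad\Gamma$. Call the image $W$ of $V_\C$ under such an automorphism a \emph{conjugate} of $V$. It is a $\Gamma$-invariant ideal of complex dimension $2k$. It carries a symplectic form $\omega'$, transported from $\omega_V$, which $\Gamma$ preserves up to scalars. By Borel density, $\ma$ preserves $W$ and acts on it conformally for $\omega'$. Likewise, every element of $\g$ that acts nilpotently on $\n$ preserves $W$ and $\omega'$.

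\begin{Lm}\label{conj}
The conjugates of $V$ span $\n_\C$, and each $e_i$ lies in one of them. The algebra $\mr$ has no roots. Consequently $\mU=\s'$ and $d_i=1+m_i+\sum_{j>i}n_{ij}$.
\end{Lm}

\begin{proof}
The span is rational and contains $V$. Some element of $\ma$ is positive on all roots of $\s$, so it has only positive eigenvalues on the quotient of $\n_\C$ by the span. By \eqref{trace} this quotient is zero. By \eqref{Vweights}, the weight $\ve_i$ has multiplicity one in $\n$. So $e_i$ lies in some conjugate.

Suppose that $\gamma=\frac12(\ve_i-\ve_j)$ is a root of $\mr$. Take an $\mathfrak{sl}_2$-triple $(x,H_\gamma,x')$ in $\mr$ and a conjugate $W\ni e_j$. The triple preserves $W$ and $\omega'$. By Lemma \ref{levi} and \eqref{Vweights}, the $-2$-eigenspace of $H_\gamma$ in $\n$ is $\R e_j$. So the $2$-eigenspace in $W$ is spanned by $(\ad x)^2e_j$, and it must pair nontrivially with $e_j$. But
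$$\omega'\bigl((\ad x)^2e_j,e_j\bigr)=-\omega'([x,e_j],[x,e_j])=0 .$$
This contradiction shows that $\mr$ has no roots. The last assertion follows from \eqref{deltaS}.
\end{proof}

Let $\ell$ be the nilpotency class of $\n=\s'\ltimes V$, and put $q_i=\dim V_i^+$. Define integers $h_i$ by descending induction on $i$. Namely, $h_i$ is the largest of the following numbers: $1$; $2$, if $m_i>0$; and $h_j+2$, for each $j>i$ with $n_{ij}>0$.

\begin{Lm}\label{balls}
If $\ell\ge2$, then all $n_{ij}$ vanish and $\ell\le3$. Put $q=\sum q_i$. Then $q>0$, and for each $i$ one of the following holds:
$$h_i=\ell-1,\quad q_i=qd_i/k;\qquad\text{or}\qquad h_i=\ell,\quad q_i=0,\quad d_i=2k/q .$$
\end{Lm}

\begin{proof}
The relations recalled in Section 1 show by induction that $e_i$ lies in the $h_i$-th term of the lower central series of $\s'$. Hence $V_i^+=[e_i,V_i^-]\subset C^{h_i+1}$. So $h_i\le\ell$ for all $i$, and $h_i\le\ell-1$ when $q_i>0$.

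Put $a=\sum h_iA_i$. Every root of $\s$ is at least $1$ on $a$. The only roots that are at least $\ell$ on $a$ are the $\ve_i$ with $h_i=\ell$. The eigenvalues of $\lambda(a)$ have absolute value at most $(\ell-1)/2$, and each root vector raises them by at least $1$. It follows that
$$C^\ell=\bigoplus_{h_i=\ell}\R e_i\ \oplus\bigoplus_{h_i=\ell-1}V_i^+ .$$
Let $q'$ be the dimension of the second sum. By \eqref{Vweights} and \eqref{trace},
$$\sum_{h_i=\ell}\ve_i+\frac12\sum_{h_i=\ell-1}q_i\ve_i=\frac{q'}{2k}\sum_id_i\ve_i .$$
The left side is nonzero, so $q'>0$ and every index $i$ occurs on the left. This gives $q'=q$ and the two alternatives. The $h_i$ differ by at most one, so all $n_{ij}$ vanish and $h_i\le2$. Since $h_i=\ell-1$ for some $i$, we have $\ell\le3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
We begin with an observation. Let $W\ni e_1$ be a conjugate of $V$. Suppose that it contains an $\omega'$-nondegenerate plane $\Pi$ such that
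\begin{itemize}
\item $\Pi$ is spanned by $e_1$ and an eigenvector of $A_1$ with eigenvalue $>-1$;
\item all eigenvalues of $A_1$ on $\n_\C/\Pi$ are $\le0$.
\end{itemize}
Eigenvectors of $A_1$ can pair under $\omega'$ only if their eigenvalues add up to one fixed number. The first condition shows that this number is positive. By the second, the orthogonal complement of $\Pi$ in $W$ is zero. Hence $k=1$.

\smallskip
\emph{Case $\ell=1$.} Here $\s'$ is abelian and $V=V^0$. So $D=\HH^r$, all $d_i=1$, and $\tau$ is constant. Apart from the simple eigenvalue $1$, the eigenvalues of $A_1$ on $\n$ lie in $\{0,-1/2k\}$. Any eigenvector in $W$ that pairs with $e_1$ gives a plane $\Pi$ as above. Thus $k=1$ and $M=O_r$.

\smallskip
\emph{Case $\ell=2$.} If $h_i=1$, then $d_i=1$, and Lemma \ref{balls} gives $q_i=q/k$. Since $0<q\le k$, we get $q=k$, $q_i=1$ and $V^0=0$. The other indices have $d_i=2$. Renumber so that $h_1=1$.

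Let $v^\pm$ span $V_1^\pm$. The operator $\ad v^-$ on $\n$ has image $\R v^+$, and it does not annihilate $e_1$. On $W$ it is therefore an element of rank one of $\mathfrak{sp}(W,\omega')$. So it has the form $w\mapsto c\,\omega'(v^+,w)v^+$. Hence $v^+\in W$ and $\omega'(v^+,e_1)\ne0$. The eigenvalue of $A_1$ on $v^+$ is $\frac12-\frac1{2k}\geq0$. By \eqref{Vweights}, the plane spanned by $e_1$ and $v^+$ satisfies both conditions, so $k=1$.

Thus $D=\HH\times(\B^2)^t$ and $\delta=\ve_1+2\sum_{j>1}\ve_j$. Proposition \ref{weights} determines $\lambda|_\s$ and $\tau(o)$ up to isomorphism, and hence determines $\tau$. These are the data of Example \ref{exO}, so $M=I_t$.

\smallskip
\emph{Case $\ell=3$.} We show that this is impossible. All $h_i$ equal $2$, so $d_i\ge2$ and $q_i>0$. Summing $q_i=qd_i/k$ gives $k=\sum d_i$. As an $\ma$-module,
$$C^2/C^3\cong\bigoplus_i\R e_i\oplus V',\qquad V'=\sum_i[\s_{\ve_i/2},V_i^-]\subset V^0 .$$
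By \eqref{trace}, $d_i\dim V'=2k$ for every $i$. So all $d_i$ have a common value $d$, and then $k=rd$ and $\dim V'=2r$.

We abbreviate $\lambda(x)v$ to $xv$. Choose $0\ne v_i\in V_i^-$. For $x,x'\in\s_{\ve_i/2}$ we have
$$\omega_V(xv_i,x'v_i)=-\tfrac12\,\omega_V(v_i,[x,x']v_i).$$
This form is nondegenerate in $(x,x')$, because $\omega_V(v_i,e_iv_i)>0$. So $\s_{\ve_i/2}v_i$ is a symplectic subspace of $V'$ of dimension $2(d-1)$. For $i\ne j$, the space $\s_{\ve_i/2}$ commutes with $\s_{\ve_j/2}$ and annihilates $V_j^-$. Hence these $r$ subspaces are mutually orthogonal, which forces $d=2$. Now $4r=2k\ge2q+\dim V'$ gives $q_i=1$ for all $i$.

We claim that $\lambda(y)^2=0$ for all $y\in\s'$. By the weights and the commutation just noted, a product of two root vectors acts trivially on $V$ unless both lie in the same $\s_{\ve_i/2}$. For $x\in\s_{\ve_i/2}$, the operator $\lambda(x)^2$ maps $V_i^-$ to the dual line $V_i^+$ and annihilates the other summands. It is zero, since $\omega_V(x^2v_i,v_i)=-\omega_V(xv_i,xv_i)=0$. This proves the claim.

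Thus $(\ad y)^2$ vanishes on $V_\C$ for all $y\in\n_\C$. It then vanishes on every conjugate of $V$, and so on $\n_\C$ by Lemma \ref{conj}. Therefore $[x,[y,z]]$ is alternating in its three arguments, and the Jacobi identity makes it zero. This contradicts $\ell=3$, and the theorem is proved.
\end{proof}

\begin{Rm}
The case $\ell=1$ shows again, for invariant metrics, that an l.c.K. Oeljeklaus--Toma manifold comes from a field with only one complex place. For arbitrary metrics, the proof of this was completed by Deaconu and Vuletescu \cite{DV}.
\end{Rm}

\end{document}
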